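# Dilepton production in the SMEFT to all orders in $1/\Lambda$

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the combined effect of all higher-derivative operators of the Standard Model Effective Field Theory on the Drell-Yan amplitudes that interfere with the Standard Model. The inputs are analyticity, crossing, unitarity and a lower limit $M$ on the masses of new states. These states may have any spin and may appear in any channel. We work at Born level and neglect loops of light particles below $M$. For all $s<M^2$ and all angles, truncating the four-fermion vertex after dimension $2N+4$ leaves an error of at most $K_N(s/M^2)^N/(M^2-s)$, with $K_1,K_2\le271$ and $K_N\le1300(N-1)^2$ for $N\geq 3$. No prior on Wilson coefficients is required. We deduce two-sided bounds on the two-derivative dimension-8 operators, and limits on the seven vector contact couplings that hold with all other contact operators left free.

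## I. Introduction

The high-mass dilepton spectrum at the LHC is among the best probes of heavy physics beyond the Standard Model (SM). It is usually interpreted in the SM Effective Field Theory (SMEFT), where four-fermion operators produce effects that grow with energy. The most sensitive events are therefore those for which the expansion is least reliable.

Boughezal, Mereghetti and Petriello [1] computed this process through $\mathcal O(1/\Lambda^4)$. They showed that two-derivative dimension-8 operators substantially change the limits on dimension-6 coefficients. Their marginalized limits depend strongly on the range assigned to the dimension-8 coefficients, and operators of dimension ten and above are set to zero. They also noted that elastic positivity does not restrict the operators that matter most.

Later analyses added observables and data [2–5], and the truncation has been tested against explicit mediators [6]. The most developed treatments of the truncation error use nuisance parameters [7–9], with priors taken from dimensional analysis. They estimate the error but do not bound it. Perturbative unitarity [10] is applied to an amplitude that has already been truncated. Dispersive positivity [11] fixes the signs of the spin-2 dimension-8 coefficients [12], but not their size.

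Here we replace the estimate by an inequality that holds at every order. The idea that crossing and unitarity give absolute bounds goes back to Łukaszuk and Martin [13]. Its modern form combines null constraints [14,15] with the upper limit on partial waves, and it has been used to bound Wilson coefficients in scalar and Higgs theories [15–18]. Null constraints at finite momentum transfer appear in Ref. [19]. We use these ideas. Our new ingredient is a lepton-quark sum rule in which every crossed-channel state enters with the same sign, so that a single spectral moment controls all higher spins at all orders. The results are as follows.

- The truncation error of each chirality-conserving amplitude obeys Eq. (7), which depends only on $s$ and $M$.
- Both classes of two-derivative dimension-8 operators are bounded from above and below, Eq. (18).
- One invariant-mass bin bounds all seven vector contact couplings, with all other contact operators of any dimension left free (Table I).
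- When $M$ is close to the measured energies, the dilepton rate itself limits the crossed-channel contributions, Eqs. (21) and (22).

Section II defines the amplitudes and states the assumptions. Section III derives the bound, and Section IV discusses its size. Sections V and VI turn it into limits on couplings, and Section VII concludes. Two appendices complete the proof.

## II. Amplitude basis

### A. Form factors

Consider $q\bar q\to\ell^-\ell^+$ for massless fermions of fixed flavor, color and chirality. Let $s=m_{\ell\ell}^2$, $t=(p_q-p_{\ell^-})^2$ and $u=-s-t$. As in Ref. [2], we describe each chirality-conserving amplitude by the coefficient $V$ of the product of the two currents,

$$V=V_{\rm pole}(s)+\epsilon F(s,y),\qquad (x,y,\epsilon)=\begin{cases}(u,t,+1)&LL,\ RR,\\ (t,u,-1)&LR,\ RL.\end{cases}\tag{1}$$

The term $V_{\rm pole}$ contains the photon and $Z$ poles with their physical residues. Charge conjugation of the quark field turns the second case into the first. The contribution of $F$ to the helicity amplitude is $\mathcal M=2xF$. Both crossed channels are elastic, with $J_z=0$ in the $x$ channel and $|J_z|=1$ in the $y$ channel.

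In the physical region we write $y=-\eta s$ and $x=-\xi s$, with $0\le\eta\le1$ and $\xi=1-\eta$. The SMEFT expansion is

$$F=\sum_{n=0}^{N-1}F_n(\eta)\,s^n+R_N(s,\eta).\tag{2}$$

The term $F_n$ first arises at dimension $2n+6$, so $R_N$ is the error of a truncation after dimension $2N+4$. Higgs insertions are included in the $F_n$. In particular, $F_0=\epsilon C/\Lambda^2$ defines the full contact coupling $C$. For right-handed electrons and up quarks, $C=C_{eu}+v^2C_{e^2u^2H^2}/(2\Lambda^2)+\dots$.

Each channel has two operators with two derivatives. In the normalization of Ref. [1], with chiral projectors understood, they are

$$\frac{C^{(1)}}{\Lambda^4}\,\partial_\nu(\bar\ell\gamma^\mu\ell)\,\partial^\nu(\bar q\gamma_\mu q)+\frac{C^{(2)}}{\Lambda^4}\,\bar q\gamma^{(\mu}\overleftrightarrow D^{\nu)}q\;\bar\ell\gamma_{(\mu}\overleftrightarrow D_{\nu)}\ell .$$

The second is a pure $J=2$ wave, proportional to $\eta-1/4$, and its forward elastic amplitude is $-16C^{(2)}x^2/\Lambda^4$. Hence

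$$\Lambda^4F_1=\epsilon C^{(1)}-8C^{(2)}\left(\eta-\tfrac14\right).\tag{3}$$

The Born cross section in a bin is

$$\sigma=\sum_h\int dw_h\,|V_h|^2+\sigma_{\rm other},\qquad \sigma_{\rm other}\ge0.\tag{4}$$

Here $h$ labels flavor and chirality. The positive measure $dw_h$ contains the parton luminosity, the acceptance and the angular factor $\xi^2$. Chirality-flipping amplitudes and other initial states belong to $\sigma_{\rm other}$. The integrals $a=2\int dw\,{\rm Re}\,V_{\rm pole}$ and $b=\int dw$ are the coefficients called $a^{(6)}$ and $b^{(6)}$ in Ref. [1].

### B. Assumptions

We make three assumptions. They apply to $F$ and to the form factors $\hat F^\ell$ and $\hat F^q$, defined in the same way for the scattering of two identical leptons or two identical quarks.

1. **Mass gap.** After tree-level SM exchange is removed, the form factors are analytic for $s,x,y<M^2$. Cuts from light-particle loops are neglected below $M$. For a broad resonance, $M$ must lie below its appreciable tail.
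2. **Dispersion relations.** At fixed $0\le s<M^2$, the only singularities in $y$ are the cuts $x\ge M^2$ and $y\ge M^2$. The discontinuities are given by their partial-wave series, and $F/y\to0$ as $|y|\to\infty$. The same holds with $s\leftrightarrow y$.
3. **Unitarity.** The partial-wave matrices $S_J=1+2iT_J$ are unitary.

The second assumption is the usual twice-subtracted dispersion relation for $\mathcal M$. It is established for massive theories [20], and we assume it here, as is customary for EFT bounds [14,15].

The absorptive part $\rho_J=(2-S_J-S_J^\dagger)/4$ has its spectrum in $[0,1]$. Let $\rho^x_J$, $\rho^y_J$ and $\rho^s_J$ be its entries for the three channels of $F$. Let $\hat\rho^\ell_J$ and $\hat\rho^q_J$ be its diagonal entries for $\ell\bar\ell$ and for $q\bar q$ of one color. Then

$$0\le\rho^x_J,\ \rho^y_J,\ \hat\rho^\ell_J,\ \hat\rho^q_J\le1,\qquad|\rho^s_J|\le\tfrac12\big(\hat\rho_J^\ell+\hat\rho_J^q\big).\tag{5}$$

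An off-diagonal entry cannot exceed $1/2$ in modulus, because $\|\rho_J-1/2\|\le1/2$. The entry between $\ell\bar\ell$ and the color-singlet $q\bar q$ state is $\sqrt3\,\rho^s_J$. Therefore

$$|\rho^s_J|\le\lambda\equiv\frac1{2\sqrt3}.\tag{6}$$

The sign of $\rho^s_J$ is arbitrary.

## III. Calculation of the truncation error

Our main result is that assumptions 1–3 imply, for $0\le s<M^2$ and every scattering angle,

$$\boxed{\ |R_N|\le K_N\,\frac{r^N}{M^2-s},\qquad r=\frac{s}{M^2},\ }\tag{7}$$

where

$$K_1=104+167\,r,\qquad K_2=271,\qquad K_N=1300\,(N-1)^2\quad(N\ge3).$$

We set $M=1$ in this section and in the appendices.

### A. Dispersion relations

Let $L=J(J+1)$ and $j=L-2$, and define

$$\begin{aligned}p_J(z)&=P_J(1+2z)={}_2F_1(-J,J+1;1;-z)=1+Lz+\tfrac14Lj\,z^2+\dots,\\ q_J(z)&=P^{(0,2)}_{J-1}(1+2z)={}_2F_1(1-J,J+2;1;-z)=1+jz+\tfrac14j(j-4)z^2+\dots.\end{aligned}\tag{8}$$

All coefficients of these polynomials are non-negative. The partial-wave expansion is $\mathcal M=16\pi\sum_J(2J+1)T_J\,d^J$. In the $x$ channel, $d^J_{00}=p_J(s/x)=(-1)^Jp_J(y/x)$. In the $y$ channel, $J\ge1$ and $d^J_{11}=(-x/y)\,q_J(s/y)$. The absorptive parts of $F$ are therefore

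$$\frac{8\pi}{x}\sum_J(2J+1)\rho^x_J\,p_J(s/x),\qquad-\frac{8\pi}{y}\sum_J(2J+1)\rho^y_J\,q_J(s/y).$$

The $s$-channel absorptive part follows from the second expression by $s\leftrightarrow y$.

For each channel $k=x,y,s$ we define

$$\langle f\rangle_k=8\int_1^\infty\frac{d\mu}{\mu}\sum_J(2J+1)\,\rho^k_J(\mu)\,f(\mu,J).$$

The subscripts $e$ and $o$ denote the even-$J$ and odd-$J$ parts of the $x$ channel. The subscript $|s|$ means that $|\rho_J^s|$ replaces $\rho_J^s$. Cauchy's formula gives

$$-\partial_yF=\Big\langle\frac{p_J(s/\mu)}{(\mu-x)^2}\Big\rangle_x+\Big\langle\frac{q_J(s/\mu)}{(\mu-y)^2}\Big\rangle_y,\qquad0\le s<1,\tag{9}$$

$$-\partial_sF=\Big\langle\frac{(-1)^Jp_J(y/\mu)}{(\mu-x)^2}\Big\rangle_x+\Big\langle\frac{q_J(y/\mu)}{(\mu-s)^2}\Big\rangle_s,\qquad0\le y<1.\tag{10}$$

Every term in Eq. (9) is non-negative, so it converges absolutely. By Eq. (5), the brackets in Eq. (10) are dominated by those of Eq. (9) for $F$, $\hat F^\ell$ and $\hat F^q$. Since $p_J$ and $q_J$ have non-negative coefficients, we may expand and differentiate under the brackets.

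### B. A positive sum rule

Integrating Eq. (10) in $s$ gives

$$F(0,y)-F(s,y)=s\Big\langle\frac{(-1)^Jp_J(y/\mu)}{(\mu+y)(\mu+s+y)}\Big\rangle_x+s\Big\langle\frac{q_J(y/\mu)}{\mu(\mu-s)}\Big\rangle_s.\tag{11}$$

We differentiate at $y=0$ and evaluate the left side with Eq. (9). With $z=s/\mu$, the result is

$$\Big\langle\frac{p_J(z)-(1+z)^2-(-1)^Jz\,[\,j+(j+1)z\,]}{(\mu+s)^2}\Big\rangle_x+\Big\langle\frac{q_J(z)-1}{\mu^2}\Big\rangle_y=s\Big\langle\frac{j}{\mu^2(\mu-s)}\Big\rangle_s .$$

Now define

$$\Delta_J(z)=\begin{cases}p_J(z)-1-Lz(1+z)&J\text{ even},\\ p_J(z)-1-2z&J\text{ odd}.\end{cases}$$

This polynomial vanishes for $J\le2$. For larger $J$ it starts with $L(L-6)z^2/4$ or with $jz$, so its coefficients are non-negative. The sum rule becomes

$$\Big\langle\frac{\Delta_J(z)}{(\mu+s)^2}\Big\rangle_x+\Big\langle\frac{q_J(z)-1}{\mu^2}\Big\rangle_y+s\Big\langle\frac{j}{\mu^2(\mu+s)}\Big\rangle_o=s\Big\langle\frac{j}{\mu^2(\mu-s)}\Big\rangle_s.\tag{12}$$

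Every term on the left is non-negative, and that side contains arbitrarily high powers of the spin. The right side contains only one power of $j$.

The first two orders of Eq. (12) in $s$ are

$$2\Big\langle\frac j{\mu^3}\Big\rangle_o+\Big\langle\frac j{\mu^3}\Big\rangle_y=\Big\langle\frac j{\mu^3}\Big\rangle_s,\tag{13}$$

$$\Big\langle\frac{L(L-6)}{\mu^4}\Big\rangle_e+\Big\langle\frac{j(j-10)}{\mu^4}\Big\rangle_o+\Big\langle\frac{j(j-4)}{\mu^4}\Big\rangle_y=4\Big\langle\frac j{\mu^4}\Big\rangle_s.\tag{14}$$

Each term on the left is again non-negative, since $j=0,4,10,18,\dots$ for $J=1,2,3,4,\dots$. Appendix A combines these two relations with unitarity to prove

$$\begin{gathered}\langle\mu^{-2}\rangle_{|s|}\le24,\qquad\langle\mu^{-3}\rangle_{|s|}\le14,\qquad\langle j\mu^{-3}\rangle_{|s|}\le113,\\ \langle\mu^{-2}\rangle_e\le35,\qquad\langle L\mu^{-3}\rangle_e\le144,\qquad2\langle\mu^{-2}\rangle_o+\langle\mu^{-2}\rangle_y\le80.\end{gathered}\tag{15}$$

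Equation (12) then gives

$$W(s)\equiv\Big\langle\frac{\Delta_J(z)}{(\mu+s)^2}\Big\rangle_x+\Big\langle\frac{q_J(z)-1}{\mu^2}\Big\rangle_y\le\frac{113\,s}{1-s}.\tag{16}$$

### C. The remainder

Equation (11) at $y=0$ determines $F(s,0)-F_0$. Integrating Eq. (9) gives the angular dependence,

$$F(s,-\eta s)-F(s,0)=\eta s\Big\langle\frac{p_J(z)}{(\mu+s)(\mu+\xi s)}\Big\rangle_x+\eta s\Big\langle\frac{q_J(z)}{\mu(\mu+\eta s)}\Big\rangle_y.$$

We add the two and express $p_J$ through $\Delta_J$. This yields the exact representation

$$\begin{aligned}F={}&F_0-s\Big\langle\frac1{\mu(\mu-s)}\Big\rangle_s-\xi s\Big\langle\frac1{\mu(\mu+\xi s)}\Big\rangle_e+(1+\eta)s\Big\langle\frac1{\mu(\mu+\xi s)}\Big\rangle_o\\&+\eta s\Big\langle\frac1{\mu(\mu+\eta s)}\Big\rangle_y+\eta s^2\Big\langle\frac L{\mu^2(\mu+\xi s)}\Big\rangle_e+H,\end{aligned}\tag{17}$$

where

$$H=\eta s\Big\langle\frac{\Delta_J(z)}{(\mu+s)(\mu+\xi s)}\Big\rangle_x+\eta s\Big\langle\frac{q_J(z)-1}{\mu(\mu+\eta s)}\Big\rangle_y .$$

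Since $(\mu+s)/(\mu+\xi s)\le1+s$, we have $0\le H\le s(1+s)W(s)$. In particular $H=\mathcal O(s^2)$.

The linear term of Eq. (17) is

$$F_1=-\langle\mu^{-2}\rangle_s-\xi\langle\mu^{-2}\rangle_e+(1+\eta)\langle\mu^{-2}\rangle_o+\eta\langle\mu^{-2}\rangle_y,$$

so $|F_1|\le104$ by Eq. (15). Subtracting it leaves

$$\frac{R_2}{s^2}=-\Big\langle\frac{1}{\mu^2(\mu-s)}\Big\rangle_s+\Big\langle\frac{\xi^2+\eta L}{\mu^2(\mu+\xi s)}\Big\rangle_e-\Big\langle\frac{1-\eta^2}{\mu^2(\mu+\xi s)}\Big\rangle_o-\Big\langle\frac{\eta^2}{\mu^2(\mu+\eta s)}\Big\rangle_y+\frac H{s^2}.$$

Using $\mu\ge1$ and $35\xi^2+144\eta\le144$, we find

$$-\frac{14}{1-s}-80\le\frac{R_2}{s^2}\le\frac{14+113(1+s)}{1-s}+144\le\frac{271}{1-s}.$$

This proves Eq. (7) for $N=2$. The case $N=1$ follows from $R_1=sF_1+R_2$. Only the first two brackets in Eq. (17) can contribute negatively, so we also have the one-sided bound $R_1\ge-59s/(1-s)$. Appendix B treats $N\ge3$.

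## IV. Numerical impact of higher-dimensional operators

By Eq. (3), $C^{(1)}$ is fixed by the value of $F_1$ at $\eta=1/4$, and $C^{(2)}$ by its slope. Equation (15) gives, in every channel,

$$-51\le\epsilon\,C^{(1)}\frac{M^4}{\Lambda^4}\le74,\qquad-15\le C^{(2)}\frac{M^4}{\Lambda^4}\le0.\tag{18}$$

The sign of $C^{(2)}$ is the result of Ref. [12]. To our knowledge the other three inequalities are new.

Reference [1] restricted its dimension-8 coefficients by hand to $\pm256$ at $\Lambda=4$ TeV. For $C^{(1)}$, this restriction follows from Eq. (18) whenever $M\ge3$ TeV. For $M\ge6$ TeV, Eq. (18) is stronger than the marginalized interval $[-14,18]$ found there for $C_{e^2u^2D^2}$.

To see the size of Eq. (7), take $m_{\ell\ell}=1$ TeV in the $e_Ru_R$ channel, where $V_{\rm pole}\simeq-0.082/s$. For $M=10$ TeV, the error after dimension six is at most about 13% of the SM amplitude. After dimension eight it is below 0.4%. For $M=7$ TeV the two figures are 56% and 3%.

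The bound carries over to cross sections. Let $\sigma_N$ be the sum in Eq. (4) evaluated with the truncated vertices. The triangle inequality gives

$$\big|\sqrt{\sigma-\sigma_{\rm other}}-\sqrt{\sigma_N}\big|\le\frac{K_N\,r^N}{M^2-s}\Big(\sum_hb_h\Big)^{1/2},\tag{19}$$

with $s$ taken at the upper edge of the bin. This supports truncating the amplitude before squaring it, as Ref. [6] recommends on the basis of explicit models.

There is limited room to improve Eq. (7) with the relations we have used. Take $\rho^x_1=\rho^y_1=1$ and $\rho^s_1=\pm\lambda$ above threshold, with all other waves zero. In units $M=1$, the function

$$F=F_0+(s-y)\Big\langle\frac1{\mu(\mu-x)}\Big\rangle_o-y\Big\langle\frac1{\mu(\mu-y)}\Big\rangle_y-s\Big\langle\frac1{\mu(\mu-s)}\Big\rangle_s$$

satisfies Eqs. (9) and (10). Its last two terms, with $\hat\rho^\ell_1=1/2$ or $\hat\rho^q_1=1/6$, provide $\hat F^\ell$ and $\hat F^q$ consistent with Eq. (5). At $\eta=1$, a suitable choice of sign gives $F_1=36+12\lambda>39$, or $|F_N|=24(1+\lambda)/(N+1)$ for $N\ge2$.

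Thus neither the power of $r$ nor the radius of convergence can be improved. For $s\ll M^2$, the gap required for a given accuracy is optimal within a factor $(104/39)^{1/4}<1.3$ at dimension six, and $(271/10.3)^{1/6}<1.8$ at dimension eight. This example is not a complete theory, and the nonlinear part of unitarity could strengthen the bounds.

The constants describe the worst case. If $\|\rho_J\|\le\rho_{\max}<1$ at all energies, every step scales linearly and $K_N$ is multiplied by $\rho_{\max}$.

## V. Single bin analysis

Let $E$ denote the average over one channel with the weight $dw/b$. Equation (4) and the Cauchy–Schwarz inequality give $|E[{\rm Re}\,V]|\le\sqrt{\sigma/b}$, that is,

$$\Big|\frac C{\Lambda^2}+\frac a{2b}+\epsilon E[R_1]\Big|\le\sqrt{\frac\sigma b},\qquad-\frac{59\,r}{M^2-s}\le E[R_1]\le\frac{K_1\,r}{M^2-s}.\tag{20}$$

Here $s$ is again the upper edge of the bin. No cancellation against another channel or a higher-dimensional operator can evade this inequality.

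We apply it to the 1.0–1.5 TeV bin of the ATLAS measurement [21] analyzed in Ref. [1]. The measured value is about $2.7\times10^{-6}$ pb/GeV, with a 17% uncertainty. We take $\sigma\le3.8\times10^{-6}$ pb/GeV, which is more than two standard deviations higher. We assume flavor universality and fix the on-shell $Z$ couplings to their SM values.

The inputs $a$ and $b$ come from the tables of Ref. [1]. They include NLO QCD corrections, while the remainder is treated at Born level. We omit their PDF errors of a few percent. In the left-handed channels, $a$ is half the difference or half the sum of the singlet and triplet entries, and $b$ equals its right-handed counterpart.

| Coupling | $\epsilon$ | $a/\Lambda^2$ | $b/\Lambda^4$ | $M=5$ TeV | $M=7$ TeV | $M=10$ TeV |
|---|---|---|---|---|---|---|
| $C_{eu}$ | + | −1.41 | 0.754 | [−8.9, 7.0] | [−3.1, 4.2] | [−1.8, 3.4] |
| $C_{ed}$ | + | 0.418 | 0.440 | [−11.0, 6.2] | [−5.2, 3.4] | [−3.9, 2.7] |
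| $C^{(1)}_{\ell q}-C^{(3)}_{\ell q}$ | + | −2.01 | 0.754 | [−8.5, 7.4] | [−2.7, 4.6] | [−1.4, 3.8] |
| $C^{(1)}_{\ell q}+C^{(3)}_{\ell q}$ | + | 0.97 | 0.440 | [−11.6, 5.6] | [−5.8, 2.8] | [−4.5, 2.1] |
| $C_{\ell u}$ | − | −0.714 | 0.755 | [−5.6, 10.3] | [−2.7, 4.5] | [−2.0, 3.2] |
| $C_{\ell d}$ | − | 0.206 | 0.440 | [−7.0, 10.3] | [−4.2, 4.5] | [−3.4, 3.2] |
| $C_{qe}$ | − | −0.554 | 1.19 | [−5.3, 9.6] | [−2.5, 3.8] | [−1.8, 2.5] |

*Table I. Simultaneous limits from Eq. (20) for $\Lambda=4$ TeV, rounded outward. The inputs are in units of $10^{-6}$ pb/GeV. Each coupling includes its Higgs insertions, and $C_{qe}$ is averaged over the up and down channels.*

For comparison, Ref. [1] obtained $C_{eu}\in[-0.6,2.4]$ from twelve bins, with three dimension-8 coefficients varied in a prescribed range and everything else set to zero. For $M=10$ TeV our interval is less than twice as wide, although it uses one bin and allows infinitely many operators. Dimension-6 fits to more recent data [5] are more sensitive, but they set the higher orders to zero. Equations (19) and (20) can be applied to those data as well.

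## VI. Low-threshold scenarios

Equation (7) becomes weak when $M$ approaches the measured masses. In that regime the data can replace the unitarity limit in the crossed channels. We restore $M$ and define

$$B(s)=\Big\langle\frac{p_J(s/\mu)}{\mu^2}\Big\rangle_x+\Big\langle\frac{q_J(s/\mu)}{\mu^2}\Big\rangle_y .$$

This function is non-decreasing, and $B(0)=-8C^{(2)}/\Lambda^4$. In the physical region, both $\mu-x$ and $\mu-y$ lie between $\mu$ and $(1+r)\mu$. Equation (9) therefore shows that $F$ is monotonic in the angle, with

$$\frac{sB(s)}{(1+r)^2}\le\frac{\partial F}{\partial\eta}\le sB(s).$$

Consider a narrow bin, and let $\bar\eta$ and $\delta\eta$ be the mean and standard deviation of $\eta$ under $E$. Without cuts, $\bar\eta=1/4$ and $\delta\eta^2=3/80$. The variance of $F$ is half the mean square of $F(\eta)-F(\eta')$ for two independent angles, so it is at least $(sB\,\delta\eta)^2/(1+r)^4$. It is also at most $\sigma/b$, because $V_{\rm pole}$ does not depend on the angle. Hence

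$$0\le-\frac{8C^{(2)}}{\Lambda^4}\le B(s)\le B_*(s)\equiv\frac{(1+r)^2}{s\,\delta\eta}\sqrt{\frac\sigma b}.\tag{21}$$

The same argument for an amplitude truncated at dimension eight gives Eq. (21) with $r=0$. All higher orders together therefore weaken this limit by at most $(1+r)^2<4$, which is a factor $\sqrt2$ in the effective scale.

To bound $F_0$, take two narrow bins at $s_1<s_2<M^2$. Equation (11) gives

$$F_0-\frac{s_2F(s_1,0)-s_1F(s_2,0)}{s_2-s_1}=s_1s_2\left[\Big\langle\frac{(-1)^J}{\mu(\mu+s_1)(\mu+s_2)}\Big\rangle_x-\Big\langle\frac1{\mu(\mu-s_1)(\mu-s_2)}\Big\rangle_s\right].$$

Write $B_*=B_*(s_2)$, and let $\bar\eta$ be the larger of the two means. The first bracket is at most $B_*/M^2$ in modulus, and the second is bounded by Eq. (15). The slope bound gives $0\le E_i[F]-F(s_i,0)\le\bar\eta s_iB_*$ in bin $i$. Combining these estimates,

$$\left|F_0-\frac{s_2E_1[F]-s_1E_2[F]}{s_2-s_1}\right|\le s_1s_2\left[\frac{\bar\eta B_*}{s_2-s_1}+\frac{B_*}{M^2}+\frac{14}{M^2(M^2-s_1)(M^2-s_2)}\right].\tag{22}$$

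In each bin the data require $|\epsilon E[F]+a/(2b)|\le\sqrt{\sigma/b}$, which completes the bound on $F_0$.

As an illustration, take $M=2$ TeV, $s_1=0.6$ TeV$^2$ and $s_2=1.4$ TeV$^2$, with no angular cuts. Set $\sqrt{\sigma/b}=0.2/s$ and $a/(2b)=-0.082/s$, close to the values behind the first row of Table I. Equation (22) gives $-21<C_{eu}<27$ for $\Lambda=4$ TeV. Roughly half of this width would remain if $F$ were exactly linear in $s$ and independent of the angle. An experimental limit would require the actual acceptance and binning.

## VII. Conclusions

We have extended the treatment of the chirality-conserving Drell-Yan amplitudes from $\mathcal O(1/\Lambda^4)$ to all orders. Under the assumptions of Section II, the SMEFT expansion converges throughout the physical region below the first threshold, and its remainder has an explicit bound that depends only on $s$ and $M$. Fits can use this bound in place of a prior on the omitted operators. It also makes the conclusion of Ref. [1] quantitative: including the two-derivative operators guarantees an error below 3% of the $e_Ru_R$ SM amplitude whenever $M\ge7\,m_{\ell\ell}$.

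The result has limitations. We have not bounded the truncation error of the chirality-flipping amplitudes, although the limits of Sections V and VI hold whatever those amplitudes are. We have neglected radiative corrections to the remainder and light-particle cuts below $M$. The latter can matter close to a strongly coupled threshold. Our numbers follow from published tables and the inequalities above, and we have not performed a new fit.

## Appendix A: Bounds on the spectral moments

A single wave with $0\le\rho_J\le\kappa$ contributes at most $8\kappa(2J+1)/n$ to $\langle\mu^{-n}\rangle$. For sums over large spins we use the multiplier method of Ref. [15]. Suppose that $n_J>0$ on a set of spins, and that $\langle n_J\mu^{-4}\rangle\le A$ on that set. For any $\alpha>0$,

$$\langle\mu^{-2}\rangle\le\alpha A+8\kappa\sum_J(2J+1)\int_0^\infty d\mu\,\Big(\frac1{\mu^3}-\frac{\alpha n_J}{\mu^5}\Big)_+=\alpha A+\frac{2\kappa\Sigma}\alpha,$$

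where $\Sigma=\sum_J(2J+1)/n_J$ and $(\cdot)_+$ is the positive part. Minimizing over $\alpha$ gives

$$\langle\mu^{-2}\rangle\le\sqrt{8\kappa A\Sigma}.\tag{A1}$$

**Annihilation channel.** Fermi statistics makes $\hat F^\ell$ and $\hat F^q$ symmetric under $s\leftrightarrow y$. For these amplitudes $\rho^s=\rho^y=\hat\rho$, and the $x$ channel contains only even spins, with non-negative weights. Equation (14) then gives $\langle j(j-8)\mu^{-4}\rangle\le0$ for the density $\hat\rho$.

Only $J=2$ contributes negatively, and its contribution is at most $16\cdot8\cdot5/4=160$ in modulus. With Eq. (5), this implies

$$\langle j(j-8)\mu^{-4}\rangle_{|s|,\,J\ge4}\le160.$$

For $J\ge4$ we have

$$j(j-8)-(J^2-7)\big[(J+1)^2-7\big]=2L-22>0 .$$

The sum $\Sigma$ is therefore bounded by the telescoping sum of $1/(J^2-7)-1/[(J+1)^2-7]$, which equals $1/9$. Equation (A1) with $\kappa=\lambda$ gives $\langle\mu^{-2}\rangle\le6.41$ for these spins.

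Since $j\ge18$, the same spins obey $\langle j\mu^{-4}\rangle\le16$ and $\langle j^2\mu^{-4}\rangle\le288$. The Cauchy–Schwarz inequality gives $\langle j\mu^{-3}\rangle\le\sqrt{6.41\cdot288}<43$, and hence $\langle\mu^{-3}\rangle\le43/18$. Adding the waves $J=1,2,3$ with Eq. (6),

$$\begin{aligned}\langle\mu^{-2}\rangle_{|s|}&\le60\lambda+6.41<24,&\langle\mu^{-3}\rangle_{|s|}&\le40\lambda+\tfrac{43}{18}<14,\\ \langle j\mu^{-3}\rangle_{|s|}&\le240\lambda+43<113,&\langle j\mu^{-4}\rangle_{|s|}&\le180\lambda+16<68.\end{aligned}$$

**Even spins in the $x$ channel.** Equation (14) for $F$ now gives $\langle L(L-6)\mu^{-4}\rangle_e\le272$. The identity

$$\frac{2(2J+1)}{L(L-6)}=\frac1{(J-2)(J+1)}-\frac1{J(J+3)}$$

shows that $\Sigma=1/20$ for even $J\ge4$. Equation (A1) with $\kappa=1$ gives $\langle\mu^{-2}\rangle\le10.44$ for these spins. They also obey $\langle L^2\mu^{-4}\rangle\le\frac{20}{14}\cdot272<389$, so $\langle L\mu^{-3}\rangle\le\sqrt{10.44\cdot389}<64$. Adding $J=0$ and $J=2$,

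$$\langle\mu^{-2}\rangle_e\le4+20+10.44<35,\qquad\langle L\mu^{-3}\rangle_e\le80+64=144.$$

**Remaining waves.** Consider the combination $2\langle\cdot\rangle_o+\langle\cdot\rangle_y$. Its density is at most 1 for $J=2$ and at most 3 otherwise. By Eq. (13), its moment of $j\mu^{-3}$ is at most 113. The wave $J=1$ contributes at most 36 to its moment of $\mu^{-2}$.

For $J\ge2$ we repeat the multiplier argument, using

$$\int_0^\infty d\mu\,\Big(\frac1{\mu^3}-\frac{\alpha j}{\mu^4}\Big)_+=\frac1{6\alpha^2j^2},\qquad\frac{3(2J+1)}{j^2}=\frac1{(J-1)^2}-\frac1{(J+2)^2}.$$

The result is

$$2\langle\mu^{-2}\rangle_o+\langle\mu^{-2}\rangle_y\le36+113\alpha+\frac4{3\alpha^2}\Big(\frac5{16}+\frac14+\frac19+\frac1{16}\Big).$$

At $\alpha=1/4$ the right side is less than 80. This completes the proof of Eq. (15).

## Appendix B: The remainder beyond dimension eight

Let $N\ge3$. Each explicit bracket in Eq. (17) is a geometric series in $s$. By Eq. (15) and $\mu\ge1$, their remainders after order $s^{N-1}$ add up to at most

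$$s^N\Big(\frac{14}{1-s}+35+80+144\Big)\le\frac{273\,s^N}{1-s}.$$

The integrands of $H$ are sums, with non-negative coefficients, of terms $\eta s\,\mu^{-2}z^kg(z)$ with $k\ge1$. Here $g$ is either $1/[(1+z)(1+\xi z)]$ or $1/(1+\eta z)$. In both cases the Leibniz rule gives $|g^{(m)}(z)|\le(m+1)!$ for $z\ge0$.

By Taylor's theorem, the remainder of $z^kg$ after order $z^{N-2}$ is at most $(N-k)z^{N-1}$ for $k\le N-1$. For larger $k$ it is at most $z^k$. For any $s_0$ with $s\le s_0<1$, both expressions are bounded by

$$(N-1)\,(s/s_0)^{N-1}(s_0/\mu)^k .$$

Summing over $k$ rebuilds $\Delta_J$ and $q_J-1$ at the argument $s_0/\mu$. Since $\mu^{-2}\le4(\mu+s_0)^{-2}$, Eq. (16) bounds the remainder of $H$ by

$$4(N-1)\,s\,(s/s_0)^{N-1}W(s_0)\le\frac{452\,(N-1)\,s^N}{s_0^{N-2}(1-s_0)}.$$

Choose $1-s_0=(1-s)/(N-1)$. Then $s_0\ge s$ and $s_0\ge(N-2)/(N-1)$, so $s_0^{-(N-2)}<e$. It follows that

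$$|R_N|\le\big[273+452\,e\,(N-1)^2\big]\frac{s^N}{1-s}\le1300\,(N-1)^2\frac{s^N}{1-s},$$

which completes the proof of Eq. (7).

## References

[1] R. Boughezal, E. Mereghetti and F. Petriello, *Dilepton production in the SMEFT at $\mathcal O(1/\Lambda^4)$*, arXiv:2106.05337.

[2] L. Allwicher et al., *Drell-Yan Tails Beyond the Standard Model*, arXiv:2207.10714.

[3] R. Boughezal, Y. Huang and F. Petriello, arXiv:2207.01703 and arXiv:2303.08257.

[4] T. Corbett et al., *Drell-Yan production in universal theories beyond dimension-six SMEFT*, arXiv:2503.19962.

[5] D. Marzocca, *DYSMEFT: EFT constraints from Drell-Yan tails in the AI era*, arXiv:2612.33302.

[6] L. Allwicher et al., *On the EFT validity for Drell-Yan tails at the LHC*, arXiv:2412.14162.

[7] S. Alte, M. König and W. Shepherd, *Consistent Searches for SMEFT Effects in Non-Resonant Dilepton Events*, arXiv:1812.07575.

[8] S. Chang, M. A. Luty, T. Ma, F. Montagno and A. Wulzer, *Quantifying EFT Uncertainties in LHC Searches*, arXiv:2507.15954.

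[9] B. Assi, A. Martin and W. Shepherd, *EFT Validity and Truncation Uncertainty from few Nuisance Parameters*, arXiv:2607.02649.

[10] L. C. Bresciani, P. Paradisi and A. Sainaghi, *Unitarity bounds and sum rules in the SMEFT: a systematic analysis*, arXiv:2611.17406.

[11] A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, arXiv:hep-th/0602178.

[12] X. Li, K. Mimasu, K. Yamashita, C. Yang, C. Zhang and S.-Y. Zhou, *Moments for positivity*, arXiv:2204.13121.

[13] L. Łukaszuk and A. Martin, Nuovo Cim. A **52**, 122 (1967).

[14] A. J. Tolley, Z.-Y. Wang and S.-Y. Zhou, *New positivity bounds from full crossing symmetry*, arXiv:2011.02400.

[15] S. Caron-Huot and V. Van Duong, *Extremal Effective Field Theories*, arXiv:2011.02957.

[16] L.-Y. Chiang, Y.-t. Huang, L. Rodina and H.-C. Weng, *De-projecting the EFThedron*, arXiv:2204.07140.

[17] Q. Chen et al., *Capping the positivity cone: dimension-8 Higgs operators in the SMEFT*, arXiv:2309.15922.

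[18] L. Rodina, A. Tokareva and Y. Xu, *The Real EFThedron*, arXiv:2610.12615.

[19] S. Caron-Huot, D. Mazáč, L. Rastelli and D. Simmons-Duffin, *Sharp Boundaries for the Swampland*, arXiv:2102.08951.

[20] Y. S. Jin and A. Martin, Phys. Rev. **135**, B1375 (1964); A. Martin, Nuovo Cim. A **42**, 930 (1966).

[21] ATLAS Collaboration, JHEP **08** (2016) 009, arXiv:1606.01736.
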